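\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[$\Z_3$-orbifold construction and a Weyl reflection]{$\Z_3$-orbifold construction of the Moonshine vertex operator algebra and a Weyl reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof that the $\Z_3$-orbifold of the Leech lattice vertex operator algebra (VOA) by a fixed-point free isometry is isomorphic to the Moonshine VOA.
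Both VOAs are simple current extensions of the fixed-point subVOA of an automorphism of order $6$.
We show that the Weyl reflection of a single $\mathfrak{sl}_2$-triple carries one extension to the other.
The proof uses no characterization of the Monster, of the Moonshine VOA or of the Leech lattice VOA.
\end{abstract}
\maketitle

\section{Introduction}

The Moonshine vertex operator algebra (VOA) of Frenkel, Lepowsky and Meurman \cite{FLM} is the $\Z_2$-orbifold
\[
V^\natural=V_\Lambda^\theta\oplus V_\Lambda(\theta)_\Z
\]
of the Leech lattice VOA $V_\Lambda$.
Here $\theta$ is their lift of the $-1$ isometry of $\Lambda$, $V_\Lambda(\theta)$ is the irreducible $\theta$-twisted module, and the subscript $\Z$ selects the integral weights.
One may start instead from a fixed-point free isometry of $\Lambda$ of order $3$ and a lift $\tau\in\Aut V_\Lambda$ of the same order.
Miyamoto \cite{Mi13} showed that
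\[
V^\sharp=V_\Lambda^\tau\oplus V_\Lambda(\tau)_\Z\oplus V_\Lambda(\tau^2)_\Z
\]
is then a holomorphic VOA and a simple current extension of $V_\Lambda^\tau$.
The following theorem was announced by Dong and Mason \cite{DM94} and proved by Chen, Lam and Shimakura \cite[Theorem 1.1]{CLS}.

\begin{thm}\label{Thm:main}
The VOAs $V^\sharp$ and $V^\natural$ are isomorphic.
\end{thm}

The proof in \cite{CLS} identifies $\Aut V^\sharp$ with the Monster through its $3$-local subgroups, constructs a unitary structure on $V^\sharp$, and compares Griess algebras.

The simplest earlier proof known to us is that of Abe, Lam and Yamada \cite{ALY}.
They apply the cyclic orbifold theory of \cite{EMS} to $\sigma=\theta\tau$ and compute the weight one Lie algebra of the resulting $\Z_6$-orbifold.
They then recognize this orbifold as $V_\Lambda$ by a classification theorem of Dong and Mason \cite[Theorem 3]{DM04b}, which rests on the characterization of lattice VOAs in \cite{DM04a} and on the uniqueness of the Leech lattice.
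Finally, they conjugate an involution of the new copy of $V_\Lambda$ to $\theta$, and locate $V^\sharp$ among the extensions of $V_\Lambda^\theta$.
The same classification theorem is needed for the second proof in \cite[Appendix]{ALY}, for Carnahan's generalization \cite{Ca18}, and for the recent computer-assisted proof of the uniqueness of $V^\natural$ \cite{DJJR}.

In this article, we keep the automorphism $\sigma$ of \cite{ALY} and replace all the later steps by a calculation in $\mathfrak{sl}_2$.
No VOA has to be recognized, and the isomorphism is given on $V_\Lambda^\sigma$ by an explicit formula.

The method is as follows.
The irreducible modules $W^{(i,j)}$ of $U=V_\Lambda^\sigma$ are indexed by $\Z_6^2$, and
\begin{equation}\label{Eq:dec}
V^\sharp\cong\bigoplus_{2\mid i,\ 3\mid j}W^{(i,j)},\qquad
V^\natural\cong\bigoplus_{3\mid i,\ 2\mid j}W^{(i,j)}
\end{equation}
as $U$-modules.
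So we only need an automorphism of $U$ that interchanges $i$ and $j$.
We place all the $W^{(i,j)}$ in one VOA $X$ by adjoining two free bosons and giving $W^{(i,j)}$ the momentum $(i,j)$.
The module $W^{(1,-1)}$ has lowest weight $5/6$, and its momentum contributes $1/6$.
Hence $(1,-1)$ is a root of the Lie algebra $X_1$.
The reflection in this root is $(i,j)\mapsto(j,i)$, and it lifts to an inner automorphism of $X$.

The idea of this reflection is not ours.
It is the T-duality argument sketched by Paquette, Persson and Volpato \cite{PPV} to show that certain orbifolds of $V^\natural$ return $V^\natural$.
Volpato \cite[Theorem 2]{Vo26} proves a general self-duality theorem in this way and also considers automorphisms of $V_\Lambda$; the statement of Theorem \ref{Thm:swap} below occurs in the course of his proof.
These authors use one boson, and they study the modules of the extended VOA.
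We give a full proof with two bosons, which makes those modules unnecessary.
(An indefinite version of the two-boson extension appears in BRST constructions, e.g.\ \cite{Mo16}.)
Our contribution is this shortcut, together with the observation that the reflection interchanges the two sums in \eqref{Eq:dec}.

Apart from the constructions of the VOAs and twisted modules involved, the one deep input is the general theory of \cite{EMS}, which builds on \cite{Hu08,Mi15,CM} and is also used in \cite{ALY}.
It provides the existence of orbifolds and their fusion rules, and does not identify one orbifold with another.
The statements we need are Theorems \ref{Thm:ext} and \ref{Thm:orb}.

\begin{center}
{\bf Notations}

\smallskip
\begin{small}
\begin{tabular}{ll}
$a_m$& the coefficient of $z^{-m-1}$ in $Y(a,z)$.\\
$\Lambda$& the Leech lattice.\\
$M(1)$& the Heisenberg subVOA of a lattice VOA.\\
$M\circ g$& the module $M$ with the action $Y_M(gu,z)$, for an automorphism $g$.\\
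$M_\Z$& the sum of the subspaces of $M$ of integral weight.\\
$V^g$& the subVOA of $V$ fixed by $g$.\\
$V(g)$& the irreducible $g$-twisted module of a holomorphic VOA $V$.\\
$\wt(M)$& the lowest weight of an irreducible (twisted) module $M$.\\
$\Z_n$& $\Z/n\Z$.
\end{tabular}
\end{small}
\end{center}

\section{Preliminary}
In this section, we state the general results on which the proof depends.

\subsection{Vertex operator algebras}\label{Sec:VOA}
We work over $\C$, and call a VOA \emph{strongly regular} if it is simple, rational, $C_2$-cofinite, self-dual and of CFT-type.
For such a VOA $X$, the space $X_1$ is a Lie algebra under $[a,b]=a_0b$.
The symmetric form on $X_1$ defined by $a_1b=(a,b)\1$ is invariant.
It is also non-degenerate, being the restriction of a non-degenerate invariant form on $X$ (\cite{Li94}).
For $a\in X_1$, the operator $a_0$ is a derivation of $X$ that kills the conformal vector, so $\exp(a_0)\in\Aut X$.

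For a positive-definite even lattice $L$, the lattice VOA $V_L$ is strongly regular.
Its irreducible modules are
\[
V_{\lambda+L}=\bigoplus_{\mu\in\lambda+L}M(1)\otimes e^\mu,\qquad \lambda+L\in L^*/L,
\]
where $e^\mu$ has weight $\la\mu|\mu\ra/2$, and their fusion product is addition in $L^*/L$ (\cite{Do93,DL93,DLM97}).
A tensor product of two strongly regular VOAs is strongly regular.
Its irreducible modules are the tensor products of irreducible modules of the factors, and they fuse factor by factor (\cite{FHL,DMZ}).

\subsection{Simple current extension}
Let $U$ be a strongly regular VOA.
We say that $U$ has \emph{fusion group} $D$, a finite abelian group, if its inequivalent irreducible modules can be labelled $W^\lambda$, $\lambda\in D$, so that $W^0=U$ and $W^\lambda\boxtimes W^\mu\cong W^{\lambda+\mu}$.

\begin{thm}[{\cite[Theorem 4.2]{EMS}}]\label{Thm:ext}
Assume that $U$ has fusion group $D$ and that $\wt(W^\lambda)>0$ for $\lambda\ne0$.
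Let $A$ be a subgroup of $D$ with $\wt(W^\lambda)\in\Z$ for all $\lambda\in A$.
Then the $U$-module structure of $\bigoplus_{\lambda\in A}W^\lambda$ extends to the structure of a strongly regular VOA.
\end{thm}

The uniqueness of such an extension is elementary, and we recall the argument.

\begin{prop}[{\cite[Proposition 5.3]{DM04a}}]\label{Prop:uni}
Assume that $U$ has fusion group $D$, and let $A$ be a subgroup of $D$.
Let $V$ and $\tilde V$ be simple VOAs containing $U$ as a subVOA with the same conformal vector.
If both are isomorphic to $\bigoplus_{\lambda\in A}W^\lambda$ as $U$-modules, then the identity of $U$ extends to a VOA isomorphism $V\to\tilde V$.
\end{prop}
\begin{proof}
Regard the two vertex operator maps $Y$ and $\tilde Y$ as defined on the same $U$-module.
In a simple VOA, $Y(a,z)b\neq0$ whenever $a,b\neq0$ (\cite[Proposition 11.9]{DL93}).
So on $W^\lambda\times W^\mu$ both maps are non-zero intertwining operators into $W^{\lambda+\mu}$, and $\tilde Y=c(\lambda,\mu)Y$ there for some $c(\lambda,\mu)\in\C^\times$, with $c(0,\mu)=1$.
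Skew-symmetry and associativity show that $c$ is a symmetric $2$-cocycle.
As $\C^\times$ is divisible, $c(\lambda,\mu)=t(\lambda+\mu)/t(\lambda)t(\mu)$ for some $t:A\to\C^\times$.
Multiplication by $t(\lambda)$ on $W^\lambda$ is the required isomorphism.
\end{proof}

\subsection{Cyclic orbifold of a holomorphic VOA}
Let $V$ be a strongly regular holomorphic VOA, and let $\sigma\in\Aut V$ have order $n$.
For each $i\in\Z_n$, there is a unique irreducible $\sigma^i$-twisted module $V(\sigma^i)$ (\cite{DLM00}).

\begin{thm}[{\cite[Section 5]{EMS}}]\label{Thm:orb}
Assume that $\wt(V(\sigma))\in\frac1n\Z$.
Then $V^\sigma$ is strongly regular with fusion group $\Z_n^2$, and its irreducible modules can be labelled so that the following hold:
\begin{enumerate}[{\rm (1)}]
\item $V(\sigma^i)=\bigoplus_{j\in\Z_n}W^{(i,j)}$ as $V^\sigma$-modules;
\item $W^{(0,j)}$ is the eigenspace of $\sigma$ in $V$ with eigenvalue $\exp(2\pi\sqrt{-1}j/n)$;
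\item the weights of $W^{(i,j)}$ lie in $ij/n+\Z$.
\end{enumerate}
\end{thm}

\section{An automorphism of the orbifold VOA $V^\sigma$}
In this section, we prove the following theorem, which will be applied with $V=V_\Lambda$ and $n=6$.

\begin{thm}[cf.\ \cite{PPV,Vo26}]\label{Thm:swap}
Let $V$ be a strongly regular holomorphic VOA, let $\sigma\in\Aut V$ have order $n\ge2$, and set $U=V^\sigma$.
Assume the following:
\begin{enumerate}[{\rm (a)}]
\item $U_1=0$;
\item $\wt(V(\sigma))=1-1/n$;
\item $\wt(V(\sigma^i))>0$ for $0<i<n$.
\end{enumerate}
Then, with the labels of Theorem \ref{Thm:orb}, there exists $g\in\Aut U$ such that $W^{(j,i)}\circ g\cong W^{(i,j)}$ for all $i,j\in\Z_n$.
\end{thm}

\subsection{An extension of $U\otimes V_L$}
Define a symmetric bilinear form on $\h=\C^2$ by
\[
\la(i,j)|(k,l)\ra=2(i+j)(k+l)-\frac{il+jk}{n}.
\]
For $\lambda=(i,j)$, we have
\begin{equation}\label{Eq:norm}
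\frac{\la\lambda|\lambda\ra}{2}=(i+j)^2-\frac{ij}{n}=\frac{(4n-1)(i+j)^2+(i-j)^2}{4n}.
\end{equation}
Hence $L=n\Z^2$ is a positive-definite even lattice, and $\Z^2\subset L^*$.
Set $\alpha=(1,-1)$.
Then $\la(i,j)|\alpha\ra=(i-j)/n$ and $\la\alpha|\alpha\ra=2/n$, so the reflection in $\alpha$ is
\[
s:(i,j)\mapsto (i,j)-(i-j)\alpha=(j,i).
\]

The VOA $U\otimes V_L$ is strongly regular with fusion group $\Z_n^2\times L^*/L$.
By (c), each of its irreducible modules other than itself has positive lowest weight.
For $\lambda\in\Z^2$, we write $W^\lambda$ for the module labelled by $\lambda$ modulo $n$.
The modules $W^\lambda\otimes V_{\lambda+L}$, $\lambda\in\Z^2/L$, form a subgroup of the fusion group.
Their weights are integral by Theorem \ref{Thm:orb} (3) and \eqref{Eq:norm}.
By Theorem \ref{Thm:ext}, their sum
\[
X=\bigoplus_{\lambda\in\Z^2}X(\lambda),\qquad X(\lambda)=W^\lambda\otimes M(1)\otimes e^\lambda,
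\]
is a strongly regular VOA extending $U\otimes V_L$.

We identify $h\in\h$ with $\1\otimes h(-1)\1\in X_1$.
Then $(h,h')=\la h|h'\ra$ for $h,h'\in\h$, and $h_0$ acts on $X(\lambda)$ as the scalar $\la h|\lambda\ra$.
The vacuum space of $M(1)$ is $\C\1$, so $W^\lambda$ can be recovered from $X$ as
\begin{equation}\label{Eq:vac}
W^\lambda\otimes e^\lambda=\{x\in X\mid h_mx=\delta_{m,0}\la h|\lambda\ra x\ \text{ for all }h\in\h,\ m\ge0\}.
\end{equation}

\subsection{The Weyl reflection}

\begin{lem}\label{Lem:r}
There exists $r\in\Aut X$ that preserves $\h$ and acts on it as $s$.
\end{lem}
\begin{proof}
By (b) and Theorem \ref{Thm:orb} (1) and (3), the module $W^{(1,-1)}$ contains a vector $w\ne0$ of weight $1-1/n$.
Since $e^\alpha$ has weight $1/n$, the vector $E=w\otimes e^\alpha$ lies in $X(\alpha)_1$.
The form on $X_1$ is non-degenerate, and by invariance $E$ is orthogonal to $X(\lambda)_1$ for $\lambda\ne-\alpha$.
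So we can choose $F\in X(-\alpha)_1$ with $(E,F)=n$.

By (a), we have $[E,F]\in X(0)_1=\h$.
For all $h\in\h$,
\[
(h,[E,F])=([h,E],F)=n\la h|\alpha\ra,
\]
whence $[E,F]=n\alpha$.
Moreover $[n\alpha,E]=2E$ and $[n\alpha,F]=-2F$.
Thus $(E,n\alpha,F)$ is an $\mathfrak{sl}_2$-triple, and the automorphism
\begin{equation}\label{Eq:r}
r=\exp(E_0)\exp(-F_0)\exp(E_0)
\end{equation}
of $X$ sends $\alpha$ to $-\alpha$.
Every $h\in\h$ orthogonal to $\alpha$ commutes with $E$ and $F$, and is therefore fixed by $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:swap}]
We have $h_mr=r(sh)_m$ and $\la sh|\lambda\ra=\la h|s\lambda\ra$ for $h\in\h$.
By \eqref{Eq:vac}, it follows that $r(W^\lambda\otimes e^\lambda)=W^{s\lambda}\otimes e^{s\lambda}$.
So $r$ induces linear bijections $r_\lambda:W^\lambda\to W^{s\lambda}$.
Let $g=r_0$ be the restriction of $r$ to $U$.
The map $r$ fixes the conformal vector of $X$, and it fixes that of $M(1)$ because $s$ is an isometry.
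Hence it fixes their difference, the conformal vector of $U$, and $g\in\Aut U$.
Finally, since $r$ is an automorphism,
\[
r_\lambda(u_mv)=(gu)_m\,r_\lambda(v)\qquad (u\in U,\ v\in W^\lambda,\ m\in\Z).
\]
This says that $r_\lambda$ is an isomorphism of $U$-modules from $W^\lambda$ to $W^{s\lambda}\circ g$.
\end{proof}

\section{The holomorphic VOAs $V^\sharp$ and $V^\natural$}
In this section, we check the hypotheses of Theorem \ref{Thm:swap} for $V_\Lambda$ and deduce Theorem \ref{Thm:main}.

\subsection{The subVOA $V_\Lambda^\sigma$}
Let $\hat\Lambda$ be the central extension of $\Lambda$ by $\{\pm1\}$ used to construct $V_\Lambda$, and let $O(\hat\Lambda)\subset\Aut V_\Lambda$ be the group of its automorphisms that induce isometries of $\Lambda$.
All lifts of a fixed-point free isometry are conjugate in $\Aut V_\Lambda$ (\cite[Proposition 2.1]{Ca18}).
Indeed, two lifts differ by $\exp(h_0)$ for some $h\in\C\otimes\Lambda$, and the identity minus the isometry is invertible on $\C\otimes\Lambda$.
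We may therefore assume that $\tau\in O(\hat\Lambda)$.
The involution $\theta:a\mapsto(-1)^{\la\bar a|\bar a\ra/2}a^{-1}$ is central in $O(\hat\Lambda)$.
Hence $\sigma=\theta\tau$ has order $6$, with
\[
\sigma^2=\tau^2,\qquad\sigma^3=\theta,\qquad\sigma^4=\tau.
\]
Set $U=V_\Lambda^\sigma$.
The next two lemmas are also found in \cite{ALY}.

\begin{lem}\label{Lem:hyp}
The pair $(V_\Lambda,\sigma)$ satisfies {\rm (a)--(c)} of Theorem \ref{Thm:swap} with $n=6$.
\end{lem}
\begin{proof}
The eigenvalues of $\sigma=-\tau$ on $\C\otimes\Lambda$ are primitive sixth roots of unity, so $\sigma^i$ is fixed-point free for $0<i<6$.
As $\Lambda$ has no roots, $(V_\Lambda)_1=\C\otimes\Lambda$, and (a) follows.
For a lift $\nu\in O(\hat\Lambda)$ of a fixed-point free isometry with eigenvalues $\exp(2\pi\sqrt{-1}x_k)$, $0<x_k<1$, the construction of twisted modules in \cite{Le85,DL96} gives
\[
\wt(V_\Lambda(\nu))=\frac14\sum_{k=1}^{24}x_k(1-x_k).
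\]
This is positive, which proves (c).
For $\nu=\sigma$, it equals $\frac14\cdot24\cdot\frac16\cdot\frac56=\frac56$, which proves (b).
\end{proof}

\begin{lem}\label{Lem:dec}
The isomorphisms of $U$-modules in \eqref{Eq:dec} hold.
\end{lem}
\begin{proof}
We use Theorem \ref{Thm:orb}.
By (2), $V_\Lambda^\tau=V_\Lambda^{\sigma^2}$ is the sum of the $W^{(0,j)}$ with $3\mid j$.
For $i=2,4$, we have $ij/6\in\Z$ exactly when $3\mid j$, so $V_\Lambda(\sigma^i)_\Z=\bigoplus_{3\mid j}W^{(i,j)}$ by (1) and (3).
This gives $V^\sharp$.
In the same way, $V_\Lambda^\theta=V_\Lambda^{\sigma^3}=\bigoplus_{2\mid j}W^{(0,j)}$ and $V_\Lambda(\sigma^3)_\Z=\bigoplus_{2\mid j}W^{(3,j)}$, which gives $V^\natural$.
\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
By Lemma \ref{Lem:hyp}, Theorem \ref{Thm:swap} provides $g\in\Aut U$ with $W^{(j,i)}\circ g\cong W^{(i,j)}$.
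Embed $U$ in $V^\sharp$ by inclusion, and in $V^\natural$ by $u\mapsto gu$.
By Lemma \ref{Lem:dec}, the $U$-module $V^\natural$ then becomes
\[
V^\natural\circ g\cong\bigoplus_{2\mid i,\ 3\mid j}W^{(j,i)}\circ g\cong\bigoplus_{2\mid i,\ 3\mid j}W^{(i,j)}\cong V^\sharp.
\]
Both VOAs are simple (\cite{FLM,Mi13}).
By Proposition \ref{Prop:uni}, there is a VOA isomorphism $V^\sharp\to V^\natural$.
On $U$ it agrees with $g$, that is, with the operator \eqref{Eq:r}.
\end{proof}

\begin{rmk}
Let $\tau$ instead be fixed-point free of order $p=5$, $7$ or $13$.
Then $\sigma=\theta\tau$ has order $2p$, and the formula in Lemma \ref{Lem:hyp} gives $\wt(V_\Lambda(\sigma))=1-1/(2p)$.
The same proof, with $3$ replaced by $p$, shows that the $\Z_p$-orbifold of $V_\Lambda$ is isomorphic to $V^\natural$.
This recovers the remaining cases of \cite{ALY}.
\end{rmk}

\end{document}
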